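\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Lasso}{\mathcal{L}}
\newcommand{\out}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Er}{Er}
\DeclareMathOperator{\Hist}{Hist}

\title{Subgame Perfect Equilibria in Quantitative Reachability Games:\\ Polynomial Time and Linear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantitative reachability games, in which $n$ players move a token on a finite graph with vertex set $V$ and each of them wants to visit his own target as early as possible. Brihaye, Bruy\`ere, Meunier and Raskin proved that these games have a computable finite-memory subgame perfect equilibrium (SPE). The bounds obtained since then are exponential, and deciding whether some SPE meets given cost thresholds is PSPACE-complete.

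We prove three results. First, there is always an SPE with at most $n(n+1)|V|+1$ memory states, even when each player has his own real edge weights, provided that no cycle is negative. Second, an SPE with $O(n^3|V|)$ memory states can be constructed in polynomial time, the number of players being part of the input. With integer weights the running time is pseudo-polynomial. Third, there are two-player games with unit weights in which every SPE needs $\Omega(|V|)$ states. The worst-case memory requirement is therefore $\Theta(|V|)$ for every fixed $n\ge2$.
\end{abstract}

\section{Introduction}

Multiplayer games on graphs model systems whose components pursue separate goals. One of the simplest quantitative goals is to reach a set of vertices in as few steps as possible. The standard notion of rational behavior in such sequential games is the \emph{subgame perfect equilibrium} (SPE). It strengthens the Nash equilibrium (NE) by asking that no player can gain from a unilateral change of strategy after any history, including the histories that the equilibrium itself would never produce.

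Every quantitative reachability game has an SPE, by a topological argument~\cite{BBDG13,FL83}. Brihaye, Bruy\`ere, Meunier and Raskin~\cite{BBMR15} made this effective: a finite-memory SPE exists and can be computed. Their proof terminates by a well-quasi-ordering argument and bounds neither the memory nor the running time. It was later shown that the set of all SPE outcomes can be represented by a graph of exponential size, and that the \emph{constrained} existence problem, which asks for an SPE with costs in given intervals, is PSPACE-complete~\cite{BBGRB20}.

These results leave two questions open. How hard is it to construct \emph{one} SPE? How much memory does it need? Exponential answers might be expected: an SPE has to handle every subgame, and there can be exponentially many kinds of subgames, one for each set of players who have already reached their targets. We show that both answers are polynomial.

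\medskip\noindent{\bf Contributions~~}
We work with $n$ players and a vertex set $V$. Each player may have his own edge weights, as long as no cycle is negative. Unit weights give the games of~\cite{BBMR15}, and zero weights give Boolean reachability games. All strategies are pure.

First, every such game has an SPE with at most $n(n+1)|V|+1$ memory states (Theorem~\ref{thm:memory}). This bound does not depend on the weights. The hypothesis on cycles cannot be dropped, since otherwise even an NE may fail to exist.

Second, for integer weights of absolute value at most $W$, an SPE with at most $n(n+2)^2|V|+1$ states can be constructed in time polynomial in $n$, $|V|$ and $W$ (Theorem~\ref{thm:time}). For the games of~\cite{BBMR15} this is polynomial time. The algorithm does not compute the set of all SPE outcomes. It runs an elimination procedure on a small pool of plays. When no play from some vertex survives, it finds a play that was missing from the pool and starts again.

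Third, we give two-player games with unit weights and $24m+4$ vertices in which both players need $m$ states in every SPE (Theorem~\ref{thm:lower}). Both upper bounds on the memory are thus optimal up to a factor that depends only on $n$.

\medskip\noindent{\bf Related work~~}
The closest works are~\cite{BBMR15} and~\cite{BBGRB20}, described above. For Boolean reachability, it is proved in~\cite{BBGR21} that every SPE payoff can be obtained with memory $O(|V|^3\,n\,2^{3n})$. Alluwaym, Main and Schewe~\cite{AMS26} construct memoryless \emph{randomized} SPEs in polynomial time for several Boolean objectives, including reachability. For pure SPEs with an unbounded number of players, we know of no earlier polynomial bound on time or memory, even for Boolean reachability.

For NEs and nonnegative integer weights, Main~\cite{Main24} shows that $n^2+2n$ memory states suffice, whatever the size of the graph. Theorem~\ref{thm:lower} shows that no bound of this kind holds for SPEs. For prefix-independent outcomes, Bruy\`ere, Le~Roux, Pauly and Raskin~\cite{BLPR17} prove that weak SPEs exist with memory linear in the number of bottom components, and that this is necessary. Their lower bound uses a ring with exits, as ours does, but with a growing number of players.

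We borrow several ideas. The iterated elimination of plays comes from the Folk theorem of~\cite{BBMR15}. Its formulation with numerical labels on vertices is due to~\cite{BBGRB20}, where the labels are placed on the extended graph $V\times2^\Pi$; see also Brice's weak negotiation function~\cite{Brice26}. Building an equilibrium from one punishing play per player and vertex goes back to Abreu's penal codes~\cite{Abreu88}, and is used in~\cite{BBMR15} and in the symbolic witnesses of~\cite{BBGR21}. We also use loop erasure~\cite{Lawler80}, basic algorithms on compressed words~\cite{Lohrey12}, and an induction in the spirit of factorization forests~\cite{Simon90}.

\medskip\noindent{\bf Organization of the article~~}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:witness} introduces witnesses and turns them into SPEs. The memory bound is proved in Section~\ref{sec:memory}, the algorithm is given in Section~\ref{sec:time}, and the lower bound in Section~\ref{sec:lower}. The last section states what remains open.

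\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Reachability Games}

\begin{definition}
A \emph{weighted reachability game} $\G$ consists of:
\begin{itemize}
\item a set $\Pi$ of $n\ge 1$ players;
\item a finite directed graph $(V,E)$ in which every vertex has a successor;
\item a partition $(V_i)_{i\in\Pi}$ of $V$, where player $i$ \emph{owns} the vertices of $V_i$;
\item for each player $i$, a \emph{target set} $T_i\subseteq V$ and a weight function $w_i:E\to\mathbb R$ such that every cycle has nonnegative total $w_i$-weight.
\end{itemize}
It is a \emph{quantitative reachability game} if all weights are equal to $1$. An \emph{initialized} game $(\G,v_0)$ has in addition an initial vertex $v_0$.
\end{definition}

A \emph{play} is an infinite path $\rho=\rho_0\rho_1\ldots$ and a \emph{history} is a nonempty finite path. We write $\rho_{\le p}=\rho_0\ldots\rho_p$ and $\rho_{\ge p}=\rho_p\rho_{p+1}\ldots$. The empty word is $\epsilon$, and $\Hist(v_0)$ is the set of histories that start in $v_0$. For a word $h$ over $V$, let $\Sat(h)$ be the set of players $i$ such that $h$ contains a vertex of $T_i$. Player $i$ minimizes his \emph{cost}
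\[
\lambda_i(\rho)=
\begin{cases}
\sum_{k<p}w_i(\rho_k,\rho_{k+1})&\text{if $p$ is the least index with $\rho_p\in T_i$,}\\
+\infty&\text{if $\rho$ does not visit $T_i$.}
\end{cases}
\]

\subsection{Strategies, Memory and Equilibria}

A \emph{strategy} $\sigma_i$ of player $i$ maps each history of $\Hist(v_0)$ that ends in $V_i$ to a successor of its last vertex. Given a profile $\bar\sigma=(\sigma_i)_{i\in\Pi}$ and $g\in\Hist(v_0)$, let $\out{\bar\sigma}_g$ be the play that begins with $g$ and then follows $\bar\sigma$.

\begin{definition}
The profile $\bar\sigma$ is a \emph{subgame perfect equilibrium (SPE)} of $(\G,v_0)$ if
$\lambda_i(\out{\sigma_i',\sigma_{-i}}_g)\ge\lambda_i(\out{\bar\sigma}_g)$
for all $g\in\Hist(v_0)$, all players $i$ and all strategies $\sigma'_i$. Here $(\sigma_i',\sigma_{-i})$ is $\bar\sigma$ with $\sigma_i$ replaced by $\sigma'_i$.
\end{definition}

An NE is defined by the same condition for $g=v_0$ only. If negative cycles were allowed, even NEs could fail to exist: consider a single player who chooses between a loop of weight $-1$ and an edge to his target.

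A strategy has \emph{memory} $\mu$ if it is implemented by a machine with a set $M$ of at most $\mu$ states, an initial state, an update function $M\times E\to M$ applied to each edge that is taken, and a next-move function $M\times V_i\to V$ (see e.g.~\cite{BLORV22}). A profile has memory $\mu$ if all its strategies do. In our upper bounds, the players even share the same states and updates. Some authors let the machine read vertices instead of edges. In that model the upper bounds hold with an extra factor $O(|V|)$, used to store the previous vertex, and the lower bound holds unchanged.

\section{Witnesses for SPEs}\label{sec:witness}

This section gives a sufficient condition for the existence of an SPE with small memory. The condition involves a single number per vertex, shared by all subgames.

\subsection{Bound Functions and Witnesses}

A \emph{bound function} is a map $\beta:V\to\mathbb R\cup\{-\infty,+\infty\}$. Bound functions are ordered pointwise, and $\beta[u\mapsto c]$ is $\beta$ with its value at $u$ replaced by $c$.

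\begin{definition}
A position $p$ of a play $\rho$ is \emph{active} if the owner $i$ of $\rho_p$ is not in $\Sat(\rho_{\le p})$. The play $\rho$ \emph{respects} $\beta$ if $\lambda_i(\rho_{\ge p})\le\beta(\rho_p)$ for every active position $p$, where $i$ owns $\rho_p$.
\end{definition}

A play that respects $\beta$ clearly respects every $\beta'\ge\beta$.

\begin{definition}
A \emph{witness} is a pair $(\beta,P)$, where $\beta$ is a bound function and $P$ is a finite set of plays that respect $\beta$, such that:
\begin{itemize}
\item every vertex is the first vertex of a play of $P$;
\item for every edge $(u,v)$ with $u\in V_i$, some $\rho\in P$ starting in $v$ satisfies $\lambda_i(u\rho)\ge\beta(u)$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:small}
Take a cycle $x\to y\to z\to x$, two vertices $a,b$ with self-loops, and the edges $(x,a)$ and $(z,b)$. Player~1 owns $x,a,b$ and player~2 owns $y,z$. The targets are $T_1=\{a,b\}$ and $T_2=\{y,b\}$. All weights are $1$, except that $w_1(x,a)=10$ and $w_2(z,b)=3$. A witness is given by $\beta(x)=10$, $\beta(z)=3$, $\beta=0$ elsewhere, and
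\[
P=\{xa^\omega,\ yzxa^\omega,\ zb^\omega,\ a^\omega,\ b^\omega\}.
\]
The play $yzxa^\omega$ deters player~1 from moving to $y$. It respects $\beta$ because player~2 has reached his target before he moves at $z$. Its suffix $zxa^\omega$ does not respect $\beta$.
\end{example}

Respecting a bound function is thus not inherited by suffixes. It does behave well when a vertex is added in front of a play.

\begin{lemma}\label{lem:prepend}
Let $(u,v)\in E$ with $u\in V_i$, and let $\rho$ be a play from $v$ that respects $\beta$. If $\lambda_i(u\rho)\le c$, then $u\rho$ respects $\beta[u\mapsto c]$.
\end{lemma}

\begin{proof}
Let $p$ be an active position of $u\rho$. If its vertex is not $u$, then $p-1$ is an active position of $\rho$, with the same suffix and the same bound. If its vertex is $u$, then the prefix up to $p$ is a closed path that avoids $T_i$. So $\lambda_i(u\rho)$ is the weight of this closed path, which is nonnegative, plus the cost of the suffix at $p$. The latter cost is therefore at most $c$.
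\end{proof}

\subsection{Removing Cycles}

A \emph{deletion} replaces a history $h_1\,u\,h_2\,u\,h_3$ by $h_1\,u\,h_3$, where $u\in V$, the words $h_1,h_2,h_3$ may be empty, and $\Sat(h_2)\subseteq\Sat(h_1u)$. In other words, it removes a cycle on which nobody reaches his target for the first time. We write $h'\preceq h$ if $h'$ results from $h$ by zero or more deletions. In that case $h'$ and $h$ have the same first vertex, the same last vertex and the same set $\Sat$. Moreover $gh'g'\preceq ghg'$ whenever $ghg'$ is a history.

\begin{lemma}\label{lem:delete}
If $h'\preceq h$ and the play $h\rho$ respects $\beta$, then $h'\rho$ respects $\beta$.
\end{lemma}

\begin{proof}
It suffices to treat one deletion, with $h=h_1uh_2uh_3$ and $h'=h_1uh_3$. Each position of $h'\rho$ lies in $h_1u$ or in $h_3\rho$, and so corresponds to a position of $h\rho$. Since $\Sat(h_2)\subseteq\Sat(h_1u)$, active positions correspond to active positions. For a position in $h_3\rho$, the suffix is unchanged. Consider an active position in $h_1u$, with owner $i$. If $i\in\Sat(h_1u)$, the cost from this position is unchanged. Otherwise $h_1uh_2u$ avoids $T_i$, so the old cost is the new cost plus the nonnegative weight of $uh_2u$.
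\end{proof}

The \emph{multiplicity} of a finite word is the largest number of occurrences of a vertex in it. Let $\Red(h)$ be the history obtained by applying deletions to $h$, according to some fixed rule, until none applies. It is computable in polynomial time. Between two consecutive occurrences of a vertex in $\Red(h)$, some player reaches his target for the first time. Hence
\begin{equation}\label{eq:red}
\Red(h)\text{ has multiplicity at most }|\Sat(h)|+1.
\end{equation}

From now on, fix an arbitrary successor $s(y)$ of each vertex $y$. The \emph{default play} from $y$ is $\tau_y=y\,s(y)\,s^2(y)\ldots$. Let $\Lasso_q$ be the set of plays $h\tau_y$ in which the possibly empty word $h$ has multiplicity at most $q$. This set is finite.

\subsection{From a Witness to a Finite-Memory SPE}

\begin{proposition}\label{prop:witness}
If there is a witness $(\beta,P)$ with $P\subseteq\Lasso_q$, then for every $v_0$ the game $(\G,v_0)$ has an SPE with memory $qn|V|+1$. For integer weights, its machine is computable from $\G$ and $P$ in polynomial time.
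\end{proposition}

\begin{proof}
For each player $i$ and vertex $v$, choose a play $\rho^{i,v}$ that maximizes $\lambda_i$ among the plays of $P$ starting in $v$. We attach to each $g\in\Hist(v_0)$ a \emph{plan}, which is a play starting in the last vertex of $g$. The plan of $v_0$ is $\rho^{j,v_0}$, for an arbitrary player $j$. Suppose that $g$ has plan $\pi$ and that $\pi_0\in V_i$. We set $\sigma_i(g)=\pi_1$. The plan of $g\pi_1$ is $\pi_{\ge1}$, and for every other successor $v$ of $\pi_0$ the plan of $gv$ is $\rho^{i,v}$. After any history, the profile $\bar\sigma$ thus follows the plan of that history. By induction, the plan of $g$ has the form $\rho_{\ge p}$, where $\rho$ is one of the chosen plays and $\rho_{\le p}$ is a suffix of $g$.

Fix a player $i$ and let $f(g)=\lambda_i(\out{\bar\sigma}_g)$. If $v$ is the move prescribed after $g$, then $f(gv)=f(g)$. We claim that $f(gv)\ge f(g)$ if $g$ ends in $u\in V_i$ and $v$ is another successor of $u$. If $i\in\Sat(g)$, the two values are equal. Otherwise, write the plan of $g$ as $\rho_{\ge p}$ as above. Since $\rho_{\le p}$ is a suffix of $g$, position $p$ is active in $\rho$. Since $u\notin T_i$, the play $\rho^{i,v}$ also maximizes $\lambda_i(u\rho')$ over the plays $\rho'\in P$ from $v$. Therefore
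\[
\lambda_i(\rho_{\ge p})\le\beta(u)\le\lambda_i(u\rho^{i,v}).
\]
Adding the $w_i$-weight of $g$ to both sides proves the claim.

Now let $\rho'=\out{\sigma'_i,\sigma_{-i}}_g$. By the claim, $f$ is nondecreasing along the prefixes of $\rho'$ that extend $g$. If $\rho'$ visits $T_i$, then $f$ equals $\lambda_i(\rho')$ on all long enough prefixes. If not, $\lambda_i(\rho')=+\infty$. In both cases $\lambda_i(\rho')\ge f(g)$, so $\bar\sigma$ is an SPE.

It remains to count the plans that start in a given vertex $u$. Each of the $n|V|$ chosen plays $h\tau_y$ has at most $q$ suffixes that start in $u$ inside $h$. Any other suffix starting in $u$ equals $\tau_u$. So there are at most $qn|V|+1$ such plans. Number them, separately for each $u$, and let the machine store the number of the current plan. This number and the current vertex determine the next move. This number and the edge taken determine the next number.
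\end{proof}

\section{SPEs with Linear Memory}\label{sec:memory}

\begin{theorem}\label{thm:memory}
Every initialized weighted reachability game has an SPE with memory $n(n+1)|V|+1$.
\end{theorem}

By Proposition~\ref{prop:witness}, it is enough to find a witness whose plays are in $\Lasso_{n+1}$. The proof has two steps.
\begin{itemize}
\item We lower a bound function one vertex at a time. We show that either every vertex keeps a short play respecting it, or a short play proves that one of the steps went too low.
\item We let a pool of plays dictate these steps, and we add to the pool the plays found in this way. The process is monotone and ends with a witness.
\end{itemize}

\subsection{Chains of Bound Functions}\label{sec:chains}

\begin{definition}
A \emph{chain} consists of bound functions $\beta_0\ge\beta_1\ge\dots\ge\beta_K$ and edges $(u_k,v_k)$, $1\le k\le K$, such that $\beta_0$ is constantly $+\infty$ and $\beta_k$ agrees with $\beta_{k-1}$ outside $u_k$. Step $k$ is \emph{strict} if $\beta_k\ne\beta_{k-1}$. A play $\rho$ \emph{refutes} a strict step $k$ if it starts in $v_k$, respects $\beta_{k-1}$, and satisfies $\lambda_i(u_k\rho)>\beta_k(u_k)$, where $i$ owns $u_k$.
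\end{definition}

A strict step can be read as a claim by the owner of $u_k$: by moving to $v_k$ he pays at most $\beta_k(u_k)$, as long as the play from $v_k$ respects $\beta_{k-1}$. A refutation is a counterexample to this claim. The following alternative is the core of the article.

\begin{proposition}\label{prop:alternative}
For every chain and every vertex $x$, there is a play in $\Lasso_{n+1}$ that
\begin{itemize}
\item[(a)] starts in $x$ and respects $\beta_K$, or
\item[(b)] refutes a strict step of the chain.
\end{itemize}
\end{proposition}

We first build a play that may be very long, and then shorten it. A \emph{marked play} is a play in which each position carries a mark in $\{0,\dots,K\}$. We write $z^{[l]}$ for the vertex $z$ with mark $l$, and we call $\beta_l(z)$ the \emph{allowance} of that position. Define marked plays $\Omega_k(x)$ from $x$, for all $x\in V$, by induction on $k$.
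\begin{itemize}
\item $\Omega_0(x)$ is $\tau_x$ with all marks equal to $0$.
\item If step $k$ is not strict, or if $\Omega_{k-1}(x)$ does not visit $u_k$, then $\Omega_k(x)=\Omega_{k-1}(x)$.
\item Otherwise, let $A$ be the part of $\Omega_{k-1}(x)$ strictly before its first visit to $u_k$, and set
\begin{equation}\label{eq:omega}
\Omega_k(x)=A\;u_k^{[k]}\;\Omega_{k-1}(v_k).
\end{equation}
\end{itemize}
Each $\Omega_k(x)$ consists of a finite marked word followed by a default play whose marks are all $0$.

\begin{example}
In Example~\ref{ex:small}, take $s(x)=y$ and $s(z)=b$. Let step~1 use the edge $(z,x)$ and lower the bound of $z$ to $2$. Let step~2 use $(x,a)$ and lower the bound of $x$ to $10$. Omitting the marks $0$, we get
\[
\Omega_0(z)=zb^\omega,\qquad\Omega_1(z)=z^{[1]}xyzb^\omega,\qquad\Omega_2(z)=z^{[1]}x^{[2]}a^\omega.
\]
The play $\Omega_1(z)$ respects $\beta_1$. The play $\Omega_2(z)$ exceeds the allowance of its first position, and its suffix $xa^\omega$ refutes step~1.
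\end{example}

\begin{lemma}\label{lem:marks}
For all $k$ and $x$, the marked play $\Omega_k(x)$ has the following properties.
\begin{itemize}
\item[(i)] If a vertex $z$ occurs in it, its first occurrence has allowance $\beta_k(z)$.
\item[(ii)] If a position has mark $l\ge1$, then step $l$ is strict, the vertex at this position is $u_l$, and the next vertex is $v_l$. Moreover, if a vertex $z$ occurs strictly after this position, then the first such occurrence has allowance at most $\beta_{l-1}(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear. If step $k$ is not strict or $\Omega_{k-1}(x)$ avoids $u_k$, then $\beta_k$ and $\beta_{k-1}$ agree on all vertices of the play, and both properties carry over.

Assume now that (\ref{eq:omega}) applies, and let $B=u_k^{[k]}\,\Omega_{k-1}(v_k)$. In $B$, the first occurrence of any vertex $z$ has allowance $\beta_k(z)$. For $z=u_k$ this is due to the mark $k$. For $z\neq u_k$ it follows from (i) for $\Omega_{k-1}(v_k)$ and from $\beta_k(z)=\beta_{k-1}(z)$. The same is true in $A$, which is a prefix of $\Omega_{k-1}(x)$ that avoids $u_k$. This proves (i).

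Property (ii) holds for the positions inside $\Omega_{k-1}(v_k)$ by induction. It holds for the new position $u_k^{[k]}$ by (i) for $\Omega_{k-1}(v_k)$. Finally, consider a position of $A$ with mark $l\ge1$, so that $l<k$. Its vertex and the next vertex are the same as in $\Omega_{k-1}(x)$. If the first later occurrence of $z$ lies in $A$, the induction hypothesis applies. Otherwise it is the first occurrence of $z$ in $B$, and its allowance is $\beta_k(z)\le\beta_{l-1}(z)$.
\end{proof}

\begin{definition}
A \emph{shortening} of a possibly empty path $z_1\ldots z_N$ is a sequence of words $r_1,\dots,r_{N+1}$ such that $r_{N+1}=\epsilon$ and $r_p\preceq z_pr_{p+1}$ for $1\le p\le N$.
\end{definition}

By induction $r_p\preceq z_p\ldots z_N$, so $r_p$ is a history from $z_p$ to $z_N$ for each $p\le N$.

Write $\Omega_K(x)=z_1\ldots z_N\,\tau_y$, with positions numbered from $1$ and all marks in $\tau_y$ equal to $0$. Take any shortening $(r_p)$ of $z_1\ldots z_N$. For $1\le p\le N+1$, define:
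\begin{itemize}
\item the play $\pi^p=r_p\tau_y$, which starts with the vertex at position $p$ of $\Omega_K(x)$;
\item the bound function $\gamma_p$ that maps $z$ to the allowance of the first occurrence of $z$ in $\Omega_K(x)$ at a position $\ge p$, and to $-\infty$ if there is no such occurrence.
\end{itemize}
We call $p$ \emph{good} if $\pi^p$ respects $\gamma_p$.

\begin{lemma}\label{lem:good}
The index $N+1$ is good. If $1$ is good, then $\pi^1$ satisfies (a). If $p+1$ is good and $p$ is not, then $\pi^{p+1}$ satisfies (b).
\end{lemma}

\begin{proof}
The function $\gamma_{N+1}$ is $+\infty$ on every vertex of $\pi^{N+1}=\tau_y$, which gives the first statement. The second holds because $\gamma_1\le\beta_K$ by Lemma~\ref{lem:marks}(i).

For the third, let $l$ be the mark of position $p$ and let $i$ own $z_p$. By definition, $\gamma_p=\gamma_{p+1}[z_p\mapsto\beta_l(z_p)]$. If we had $\lambda_i(z_p\pi^{p+1})\le\beta_l(z_p)$, then $z_p\pi^{p+1}$ would respect $\gamma_p$ by Lemma~\ref{lem:prepend}, and so would $\pi^p$ by Lemma~\ref{lem:delete}. Hence $\lambda_i(z_p\pi^{p+1})>\beta_l(z_p)$, and in particular $l\ge1$. By Lemma~\ref{lem:marks}(ii), step $l$ is strict, $z_p=u_l$, the play $\pi^{p+1}$ starts in $v_l$, and $\gamma_{p+1}\le\beta_{l-1}$. So $\pi^{p+1}$ respects $\beta_{l-1}$ and refutes step~$l$.
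\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alternative}]
Use the shortening defined by $r_p=\Red(z_pr_{p+1})$. All plays $\pi^p$ are in $\Lasso_{n+1}$ by (\ref{eq:red}). One of them satisfies (a) or (b) by Lemma~\ref{lem:good}.
\end{proof}

\subsection{Construction of a Witness}\label{sec:pool}

Fix $q\ge n+1$. Let $C$ be a finite set that contains $-\infty$, $+\infty$ and all costs $\lambda_i(u\rho)$ such that $\rho\in\Lasso_q$ and $u\rho$ is a play. Let $K=|E|\,|V|\,|C|$. Let $(u_k,v_k)_{1\le k\le K}$ be a sequence of $|V|\,|C|$ consecutive \emph{rounds}, each of which lists every edge once.

A \emph{pool} is a set $P\subseteq\Lasso_q$. It determines a chain $(\beta^P_k)$ along this fixed sequence of edges, by
\begin{equation}\label{eq:step}
\beta^P_k(u_k)=\min\Bigl(\beta^P_{k-1}(u_k),\ \max\bigl\{\lambda_i(u_k\rho)\ \big|\ \rho\in P\text{ starts in $v_k$ and respects }\beta^P_{k-1}\bigr\}\Bigr),
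\end{equation}
where $i$ owns $u_k$ and $\max\emptyset=-\infty$. All values of this chain lie in $C$. A vertex $x$ is \emph{covered} by $P$ if some play of $P$ starts in $x$ and respects $\beta^P_K$. Consider the following procedure.

\begin{quote}
Start with $P=\emptyset$. While some vertex $x$ is not covered by $P$, add to $P$ a play of $\Lasso_q$ that satisfies (a) or (b) for $x$ and the chain $(\beta_k^P)$.
\end{quote}

\noindent The required play always exists by Proposition~\ref{prop:alternative}.

\begin{lemma}\label{lem:pool}
The procedure stops after at most $|V|+K|C|$ additions. For the final pool $P$, the function $\beta^P_K$ and the plays of $P$ that respect it form a witness.
\end{lemma}

\begin{proof}
If $P\subseteq P'$, then $\beta_k^P\le\beta_k^{P'}$ for all $k$. This follows from (\ref{eq:step}) by induction on $k$, because a larger pool and a larger bound function both enlarge the set over which the maximum is taken. So for each fixed $k$, the function $\beta^P_k$ never decreases during the procedure, and a covered vertex stays covered.

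Adding a play of type (a) covers a new vertex, which happens at most $|V|$ times. Suppose that $P'=P\cup\{\rho\}$, where $\rho$ refutes step $k$ of $(\beta^P_k)$. Then $\rho$ respects $\beta_{k-1}^{P'}$, and so
\[
\beta_k^{P'}(u_k)\ \ge\ \min\bigl(\beta^P_{k-1}(u_k),\,\lambda_i(u_k\rho)\bigr)\ >\ \beta_k^P(u_k).
\]
The last inequality holds because the step is strict and $\rho$ refutes it. For each $k$, such an increase happens fewer than $|C|$ times. This proves the first statement.

Now let $P$ be the final pool. Its chain has at most $|V|(|C|-1)$ strict steps, so some round has no strict step. Let $\beta$ be the bound function during this round. As the round lists all edges, rule (\ref{eq:step}) leaves $\beta$ unchanged for every edge. Hence $\beta=\beta^P_K$, and for every edge $(u,v)$ with $u\in V_i$,
\[
\beta(u)\le\max\{\lambda_i(u\rho)\mid\rho\in P\text{ starts in $v$ and respects }\beta\}.
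\]
All vertices are covered, so the set on the right is nonempty and both conditions of a witness hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Apply Lemma~\ref{lem:pool} and Proposition~\ref{prop:witness} with $q=n+1$.
\end{proof}

\section{Construction in Polynomial Time}\label{sec:time}

\begin{theorem}\label{thm:time}
Given an initialized weighted reachability game with integer weights in $[-W,W]$, where $W\ge1$, one can construct an SPE with memory $n(n+2)^2|V|+1$ in time polynomial in $n$, $|V|$ and $W$. In particular, an SPE of a quantitative reachability game can be constructed in polynomial time.
\end{theorem}

The procedure of Section~\ref{sec:pool} already makes only polynomially many additions. The difficulty is to find each new play, since the length $N$ in Section~\ref{sec:chains} may be exponential. We proceed as follows.
\begin{itemize}
\item We store $\Omega_K(x)$ in compressed form.
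\item We define a shortening in which any single word $r_p$ can be computed quickly.
\item We locate the index of Lemma~\ref{lem:good} by binary search.
\end{itemize}

\subsection{Compressed Plays}

A \emph{straight-line program} is a list of symbols, each of which is defined either as a letter or as the concatenation of two earlier symbols. Each symbol has a derivation tree and derives a word. We use the same name for the symbol and for its word. Positions are written in binary.

We need two standard facts (see~\cite{Lohrey12}). Both are obtained by storing the length and the set of letters of each symbol, and descending the derivation tree. First, one can find in polynomial time the letter at a given position, and the first occurrence of a given letter at or after a given position. Second, a nonempty prefix of a symbol of height $H$ can be defined by at most $H$ new symbols of height at most $H$.

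\begin{lemma}\label{lem:slp}
Given a chain and a vertex $x$, one can compute in polynomial time a vertex $y$ and a straight-line program for a possibly empty marked word $X$, such that $\Omega_K(x)=X\tau_y$ with all marks in $\tau_y$ equal to $0$.
\end{lemma}

\begin{proof}
We maintain such representations of all $\Omega_k(x)$, $x\in V$, in one program. Let $\Omega_{k-1}(x)=X\tau_y$ and $\Omega_{k-1}(v_k)=X'\tau_{y'}$. In (\ref{eq:omega}), the word $A$ is either a prefix of $X$, or $X$ followed by fewer than $|V|$ letters. We add symbols for $A$ and for $A\,u_k^{[k]}X'$. Each step increases the maximal height by $O(|V|)$, so all heights are $O(K|V|)$. Thus $O(K|V|)$ symbols are added for each pair $(k,x)$.
\end{proof}

\subsection{Shortening a Compressed History}

The \emph{loop erasure} $\Er(h)$ of a path $h$ is defined from right to left. We set $\Er(\epsilon)=\epsilon$. If the vertex $u$ occurs in $\Er(h)$, then $\Er(uh)$ is the suffix of $\Er(h)$ that starts at $u$. Otherwise $\Er(uh)=u\Er(h)$. For a history $h$, the result is a simple path with the same endpoints as $h$.

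\begin{lemma}\label{lem:erase}
Let $gh$ be a history.
\begin{itemize}
\item[(i)] $\Er(g\Er(h))=\Er(gh)$.
\item[(ii)] If $\Sat(h)\subseteq\Sat(g)$, then $g\Er(h)\preceq gh$.
\item[(iii)] Given a straight-line program for a history and a position in it, the loop erasure of the suffix at this position is computable in polynomial time.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The word $\Er(gh)$ depends only on $g$ and $\Er(h)$, and $\Er$ leaves simple paths unchanged.

(ii) Each cycle removed from $h$ contains only targets of players in $\Sat(g)$, so its removal is a deletion.

(iii) We claim that each vertex $z$ of $\Er(h)$, other than the first, is preceded in $\Er(h)$ by the vertex that precedes the first occurrence of $z$ in $h$. Assume this for $h$, and let $z\ne u$ be a vertex of $\Er(uh)$. If $z$ is not the first vertex of $h$, adding $u$ changes neither of the two predecessors. If $z$ is the first vertex of $h$, then it survives only if $\Er(uh)=u\Er(h)$, and both predecessors are $u$. This proves the claim by induction. The loop erasure can thus be read backwards from the last vertex, with at most $|V|$ first-occurrence queries.
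\end{proof}

\begin{proposition}\label{prop:shorten}
Let a history $z_1\ldots z_N$ be given by a straight-line program. It has a shortening $(r_p)$ in which every word has multiplicity at most $(n+2)^2$, and such that $r_p$ is computable in polynomial time from the game, the program and $p$.
\end{proposition}

\begin{proof}
We define a shortening $(r^X_p)$ for every symbol $X$ used in the derivation, in the order of the program. Its words will have multiplicity at most $(|\Sat(X)|+2)^2$. If $X$ is a letter, then $r^X_1=X$. Assume now that $X$ is not a letter, and let $J=\Sat(X)$.

\emph{Cutting $X$ into chunks.}
Call a node of the derivation tree of $X$ \emph{full} if its word $Y$ satisfies $\Sat(Y)=J$. This depends only on the symbol at the node. The root is full, and so is the parent of a full node. An \emph{atom} is either a full leaf, or a non-full child of a full node. The atoms partition the word $X$, and each atom $Y$ is a letter or satisfies $\Sat(Y)\subsetneq J$. A \emph{core} is a full node with no full child. The cores are disjoint, and each consists of one or two atoms.

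Let $m\ge1$ be the number of cores. Cutting just before each core gives a factorization $X=X_0X_1\ldots X_m$ into \emph{chunks}, where $X_0$ may be empty. Each chunk is a list of atoms, and
\begin{equation}\label{eq:full}
\Sat(X_l)=J\qquad\text{for }1\le l\le m.
\end{equation}

\emph{Definition of the shortening.}
For a list of consecutive atoms, define a word $R$ by
\[
R(\epsilon)=\epsilon,\qquad R(Y_1Y_2\ldots Y_t)=\Red\bigl(r_1^{Y_1}\,R(Y_2\ldots Y_t)\bigr).
\]
Then $R(Y_1\ldots Y_t)\preceq Y_1\ldots Y_t$. For $1\le l\le m$, let
\[
c_l=R(X_l),\qquad d_l=c_l\,\Er(c_{l+1}\ldots c_m),
\]
and let $d_{m+1}=\epsilon$. Suppose that position $p$ of $X$ is position $p'$ of an atom $Y$ in the chunk $X_l$. Let $Z$ be the list of the atoms that follow $Y$ in this chunk. We set
\begin{equation}\label{eq:short}
r^X_p=r^Y_{p'}\;R(Z)\;d_{l+1}.
\end{equation}

Let $z$ be the vertex at position $p$. We check that $r_p^X\preceq z\,r^X_{p+1}$. If $p$ is not the last position of $Y$, this follows from $r^Y_{p'}\preceq z\,r^Y_{p'+1}$. Otherwise $r^Y_{p'}=z$, and there are three cases.
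\begin{itemize}
\item $Z=Y'Z'$ is nonempty. Then $r^X_{p+1}=r_1^{Y'}R(Z')\,d_{l+1}$, and we use $R(Z)\preceq r_1^{Y'}R(Z')$.
\item $Z$ is empty and $l=m$. Then $r^X_p=z$ and $r^X_{p+1}=\epsilon$.
\item $Z$ is empty and $l<m$. Then $r_p^X=z\,d_{l+1}$. Let $Y'Z'$ be the list of atoms of $X_{l+1}$. We have $\Sat(c_{l+1})=J$ by (\ref{eq:full}), so Lemma~\ref{lem:erase}(i) and (ii) give
\[
d_{l+1}=c_{l+1}\Er(d_{l+2})\ \preceq\ c_{l+1}\,d_{l+2}\ \preceq\ r_1^{Y'}R(Z')\,d_{l+2}=r^X_{p+1}.
\]
\end{itemize}

\emph{Multiplicity.}
Let $j=|J|$. In (\ref{eq:short}), the word $r^Y_{p'}$ has multiplicity at most $(j+1)^2$, because $Y$ is a letter or $|\Sat(Y)|<j$. By (\ref{eq:red}), $R(Z)$ has multiplicity at most $j+1$, and $d_{l+1}$ at most $j+2$. The sum of these bounds is $(j+2)^2$.

\emph{Running time.}
Suppose that $r_1^Y$ has been stored for all symbols $Y$ before $X$, and let $H$ be the height of $X$. For $1\le l<m$, let $U=U'U''$ be the symbol at the lowest common ancestor of the $l$-th and $(l+1)$-th cores. These are the last core below $U'$ and the first core below $U''$. The atoms of $X_l$ are those of the $l$-th core, followed by non-full children of nodes on the two branches from $U$ to these cores. So $X_l$ has at most $2H+2$ atoms, and their list of symbols depends only on the symbol $U$. Hence $c_l$ is a word $c(U)$ that depends only on $U$ and is computable in polynomial time. Likewise, the atoms of $X_0$ and $X_m$ lie along the branches to the first and to the last core.

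For each full symbol $U$, define a word $\widehat U$ as follows. If $U$ is a core, then $\widehat U=\epsilon$. If $U$ has exactly one full child $U'$, then $\widehat U=\widehat{U'}$. If $U=U'U''$ has two full children, then $\widehat U=\widehat{U'}\,c(U)\,\widehat{U''}$. We get $c_1\ldots c_m=\widehat X\,c_m$, so this word has a straight-line program of polynomial size.

For each full symbol $U$, store the number of cores below it and the length of $\widehat U$. Descending the tree then yields $l$, $Y$, $p'$ and $Z$ from $p$. It also yields, for any index $l'\ge1$, the word $c_{l'}$ and the position at which it ends in $c_1\ldots c_m$. By Lemma~\ref{lem:erase}(iii), the word $R(Z)\,d_{l+1}$ is therefore computable in polynomial time. Formula (\ref{eq:short}) makes a single recursive call, on an earlier symbol. So $r^X_p$ is computable in polynomial time. In particular, we can compute and store $r_1^X$ before treating the next symbol.
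\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $q=(n+2)^2$. If $\rho\in\Lasso_q$, every vertex visited by a play $u\rho$ is visited within $(q+1)|V|$ steps. In Section~\ref{sec:pool} we may therefore take for $C$ the integers of absolute value at most $(q+1)|V|W$, together with $\pm\infty$. Then $|C|$, $K$ and the number of additions in Lemma~\ref{lem:pool} are polynomial in $n$, $|V|$ and $W$.

One can test in polynomial time whether a play $h\tau_y\in\Lasso_q$ respects a bound function. Indeed, only the positions of $h$ and the first $|V|$ positions of $\tau_y$ matter: any later active position has the same suffix as one of these that is active. So the chain of a pool is computable in polynomial time.

Given this chain and an uncovered vertex $x$, compute the representation $z_1\ldots z_N\tau_y$ of $\Omega_K(x)$ by Lemma~\ref{lem:slp}. Use the shortening of Proposition~\ref{prop:shorten}, or the trivial one if $N=0$. For any $p$, the play $\pi^p$ lies in $\Lasso_q$ and is computable in polynomial time. So is $\gamma_p$, by first-occurrence queries. We can thus test whether $p$ is good.

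If $1$ is good, we add $\pi^1$ to the pool. Otherwise we bisect the interval $[1,N+1]$, always keeping a left end that is not good and a right end that is good. After $O(\log(N+1))$ tests, which is polynomially many, we reach an index $p$ such that $p+1$ is good and $p$ is not. We then add $\pi^{p+1}$. By Lemma~\ref{lem:good}, the added play satisfies (a) or (b).

The procedure thus finds a witness with plays in $\Lasso_q$ in polynomial time. Proposition~\ref{prop:witness} turns it into the required SPE.
\end{proof}

\section{A Lower Bound on the Memory}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $m\ge1$, there is an initialized two-player quantitative reachability game with $24m+4$ vertices such that, in every SPE, neither strategy can be implemented with fewer than $m$ states.
\end{theorem}

The game consists of a ring of $4m+2$ vertices, none of which is a target:
\[
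y_2\to y_1\to x^2_{2m}\to\dots\to x^2_1\to x^1_{2m}\to\dots\to x^1_1\to y_2 .
\]
The initial vertex is $y_2$. For $i\in\{1,2\}$, the vertices $x^i_k$ form \emph{block $i$}. Each ring vertex has one more outgoing edge, its \emph{exit}, after which no player has any choice. The table gives the costs of the play that starts in a ring vertex and takes its exit, for $1\le a\le m$.

\begin{center}
\begin{tabular}{c|c|c|c}
vertex&owner&cost for the owner&cost for the other player\\\hline
$x^i_{2a-1}$&$i$&$8m$&$+\infty$\\
$x^i_{2a}$&$3-i$&$4m+4a$&$1$\\
$y_1$&$1$&$8m$&$+\infty$\\
$y_2$&$2$&$2m+2$&$6m+2$
\end{tabular}
\end{center}

These costs are realized with unit weights as follows. For each player $i$, add a path $t^i_{8m-1}\to\dots\to t^i_0$ whose last vertex is in $T_i$ and has a self-loop. An exit of cost $d$ for player $i$ and $+\infty$ for the other player is an edge to $t^i_{d-1}$. An exit of cost $d$ for player $i$ and $e<d$ for the other player passes through $e$ new vertices, the last of which is in $T_{3-i}$, and then goes to $t^i_{d-e-1}$. The owners of these vertices are irrelevant. In total there are $(4m+2)+16m+2m+(2m+2)=24m+4$ vertices.

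Fix an SPE. For $t\ge0$ and a ring vertex $z$, consider the history that makes $t$ full turns from $y_2$ and then follows the ring up to $z$. Let $\rho^t(z)$ be the play from $z$ that the SPE prescribes after this history. We say that $z$ \emph{exits in turn $t$} if $\rho^t(z)$ begins with the exit of $z$. No target has been visited along this history. Hence the owner of $z$ exits if this is strictly cheaper than staying on the ring and following the SPE, and he stays if exiting is strictly more expensive.

For $1\le b\le m$, a play is an \emph{$(i,b)$-signal} if it costs $6m+2b$ to player $i$ and at most $2m+2$ to the other player. The signal is \emph{light} if the latter cost is at most $2m-1$. The next lemma shows that signals travel backwards around the ring.

\begin{lemma}\label{lem:signal}
\begin{itemize}
\item[(i)] Suppose that the play prescribed from the ring vertex that follows block $i$ of turn $t$ is an $(i,b)$-signal, and let $a=m+1-b$. Then the vertices of block $i$ that exit in turn $t$ are exactly $x^i_{2a-1}$ and $x^i_{2a}$, and $\rho^t(x^i_{2m})$ is a light $(3-i,a)$-signal.
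\item[(ii)] Suppose that $\rho^t(x^2_{2m})$ is a light $(1,b)$-signal. Then $\rho^t(y_2)$ is a $(1,b+1)$-signal if $b<m$, and a $(1,1)$-signal if $b=m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We examine $x^i_k$ for $k=1,2,\dots,2m$ in this order. As long as no exit has been met, staying at $x^i_k$ costs $6m+2b+k$ to player $i$ and at most $2m+2+k$ to player $3-i$. For even $k$, the latter is less than the exit cost $4m+2k$. For odd $k$, the former is less than $8m$ if $k<2a-1$, and equals $8m+1$ if $k=2a-1$. So the first exit is at $k=2a-1$. Staying at $x^i_{2a}$ then costs $+\infty$ to its owner, who exits as well.

For $k\ge2a$, going from $x^i_k$ to $x^i_{2a}$ and exiting there costs $k-2a+1\le2m-1$ to player $i$, and $4m+2a+k$ to player $3-i$. For $k>2a$ these costs are less than $8m$ and $4m+2k$ respectively, so no further vertex exits. For $k=2m$ we obtain a light $(3-i,a)$-signal.

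(ii) If $b<m$, staying at $y_1$ costs $6m+2b+1<8m$ to player~1. Staying at $y_2$ then costs at most $2m+1<2m+2$ to player~2. Both players stay, and $\rho^t(y_2)$ is a $(1,b+1)$-signal. If $b=m$, staying at $y_1$ costs $8m+1$ to player~1, so he exits. Player~2 then exits at $y_2$ to avoid an infinite cost, which gives a $(1,1)$-signal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first show that every $\rho^t(y_2)$ is a $(1,b_t)$-signal for some $b_t$. This play has finite cost for player~2, since he could exit at once. So it leaves the ring at some vertex $z$, in some turn $t'\ge t$. The index of $z$ is not odd. Otherwise the owner of the preceding vertex on the play would pay $+\infty$, although his exit has finite cost. If $z=y_2$, then $\rho^{t'}(y_2)$ is a $(1,1)$-signal. If $z=x^i_{2a}$, then $\rho^{t'}(x^i_{2m})$ follows the ring to $z$ and exits there, so it is a light $(3-i,a)$-signal. In both cases, Lemma~\ref{lem:signal} carries the signal back to $\rho^t(y_2)$.

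Apply part (i) of the lemma to block~1, then to block~2, and then apply part (ii). This gives $b_t\equiv b_{t+1}+1\pmod m$, so $b_1,\dots,b_m$ are distinct. It also shows that in turn $t$, player $i$ exits at exactly one of his vertices in block $i$. This vertex is $x^i_{2a-1}$, where $a=m+1-b_{t+1}$ if $i=1$, and $a=b_{t+1}$ if $i=2$. Each player therefore behaves in $m$ different ways during the turns $0,\dots,m-1$. His machine reads the same sequence in each turn, so it must begin these turns in $m$ different states.
\end{proof}

Adding players who own no vertex extends the lower bound to every $n\ge2$.

\section{Conclusion and Future Work}

We have shown that an SPE of a quantitative reachability game can be constructed in polynomial time, although the constrained existence problem is PSPACE-complete. For each fixed number $n\ge2$ of players, memory $\Theta(|V|)$ is sufficient and in the worst case necessary. The memory bound holds for arbitrary player-specific weights without negative cycles.

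Two questions are not settled here. The first concerns weights written in binary. A witness of polynomial size still exists and can be checked in polynomial time, but our bound on the time needed to find it is only pseudo-polynomial. We have neither a polynomial algorithm nor a hardness result for this case. The second is the exact dependence of the memory on the number of players, which our results place between $\Omega(|V|)$ and $O(n^2|V|)$.

\begin{thebibliography}{99}

\bibitem{Abreu88}
D.~Abreu.
On the theory of infinitely repeated games with discounting.
\emph{Econometrica}, 56(2):383--396, 1988.

\bibitem{AMS26}
M.~Alluwaym, J.~C.~A. Main, and S.~Schewe.
Simple Nash equilibria for qualitative multiplayer games.
arXiv:2607.07151, 2026.

\bibitem{BLORV22}
P.~Bouyer, S.~Le~Roux, Y.~Oualhadj, M.~Randour, and P.~Vandenhove.
Games where you can play optimally with arena-independent finite memory.
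\emph{Logical Methods in Computer Science}, 18(1), 2022.

\bibitem{Brice26}
L.~Brice.
The weak negotiation function.
arXiv:2611.34442, 2026.

\bibitem{BBDG13}
T.~Brihaye, V.~Bruy\`ere, J.~De~Pril, and H.~Gimbert.
On (subgame perfect) secure equilibrium in quantitative reachability games.
\emph{Logical Methods in Computer Science}, 9(1), 2013. arXiv:1205.6346.

\bibitem{BBGR21}
T.~Brihaye, V.~Bruy\`ere, A.~Goeminne, and J.-F. Raskin.
Constrained existence problem for weak subgame perfect equilibria with $\omega$-regular Boolean objectives.
\emph{Information and Computation}, 278, 2021. arXiv:1806.05544.

\bibitem{BBGRB20}
T.~Brihaye, V.~Bruy\`ere, A.~Goeminne, J.-F. Raskin, and M.~van~den Bogaard.
The complexity of subgame perfect equilibria in quantitative reachability games.
\emph{Logical Methods in Computer Science}, 16(4):8:1--8:43, 2020. arXiv:1905.00784.

\bibitem{BBMR15}
T.~Brihaye, V.~Bruy\`ere, N.~Meunier, and J.-F. Raskin.
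Weak subgame perfect equilibria and their application to quantitative reachability.
In \emph{CSL 2015}, LIPIcs 41, pages 504--518, 2015. arXiv:1504.01557.

\bibitem{BLPR17}
V.~Bruy\`ere, S.~Le~Roux, A.~Pauly, and J.-F. Raskin.
On the existence of weak subgame perfect equilibria.
In \emph{FoSSaCS 2017}. arXiv:1612.01402.

\bibitem{FL83}
D.~Fudenberg and D.~Levine.
Subgame-perfect equilibria of finite- and infinite-horizon games.
\emph{Journal of Economic Theory}, 31(2):251--268, 1983.

\bibitem{Lawler80}
G.~F. Lawler.
A self-avoiding random walk.
\emph{Duke Mathematical Journal}, 47(3):655--693, 1980.

\bibitem{Lohrey12}
M.~Lohrey.
Algorithmics on SLP-compressed strings: a survey.
\emph{Groups Complexity Cryptology}, 4(2):241--299, 2012.

\bibitem{Main24}
J.~C.~A. Main.
Arena-independent memory bounds for Nash equilibria in reachability games.
In \emph{STACS 2024}. Extended version: arXiv:2310.02142.

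\bibitem{Simon90}
I.~Simon.
Factorization forests of finite height.
\emph{Theoretical Computer Science}, 72(1):65--94, 1990.

\end{thebibliography}

\end{document}
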